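# The Paley–Wiener theorem for the Dunkl transform by a contraction argument

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a half-page proof of the Paley–Wiener theorem for the Dunkl transform on the real line, valid for all complex multiplicities with $\operatorname{Re}k\ge0$. In a suitable equivalent norm, the maximum principle makes the reflection term of the Dunkl operator arbitrarily small, and the theorem follows by iterating a contraction. The same proof works for every finite reflection group and every invariant compact convex set. This establishes de Jeu's geometric Paley–Wiener conjecture.

## 1. Introduction

### 1.1. The theorem

Fix $k\in\mathbb C$ with $\operatorname{Re}k\ge0$. The Dunkl operator on the line is
$$
Tf=f'+kQf,\qquad Qf(z)=\frac{f(z)-f(-z)}{z}.
$$
Let $\psi_\lambda$ be the entire solution of $T\psi_\lambda=i\lambda\psi_\lambda$ with $\psi_\lambda(0)=1$. Put $w(x)=|x|^{2k}$ and $c=\int_{\mathbb R}e^{-x^2/2}w(x)\,dx\ne0$. The Dunkl transform is
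$$
Df(\lambda)=\frac1c\int_{\mathbb R}f(x)\,\psi_{-\lambda}(x)\,w(x)\,dx .
$$

For $R>0$, let $C_R^\infty$ be the space of smooth functions supported in $[-R,R]$. Let $\mathcal H_R$ be the space of entire functions $f$ such that
$$
\sup_{z\in\mathbb C}\,(1+|z|)^m e^{-R|\operatorname{Im}z|}\,|f(z)|<\infty\qquad\text{for all }m\ge0 .
$$

**Theorem 1.** *If $\operatorname{Re}k\ge0$ and $R>0$, then $D$ is a bijection from $C_R^\infty$ onto $\mathcal H_R$.*

This is the main theorem of Andersen and de Jeu [2, Theorem 5], including its extension to complex $k$ [2, Remark 6].

We use three standard facts from the construction of the transform [9, 10, 13]. They are collected in [11, §2] and are also assumed in [2, §2]. Here $\mathcal S$ is the Schwartz space.

* **(F1) Kernel bound.** The function $\psi_\lambda(z)$ is entire in $(\lambda,z)$, and $|\psi_\lambda(z)|\le\sqrt2\,e^{|\operatorname{Im}(\lambda z)|}$.
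* **(F2) Integration by parts.** The operator $T$ preserves $\mathcal S$, and $D(Tf)(\lambda)=i\lambda\,Df(\lambda)$ for $f\in\mathcal S$ and $\lambda\in\mathbb R$.
* **(F3) Inversion.** The transform $D$ is a bijection of $\mathcal S$, and $D^{-1}f(\lambda)=Df(-\lambda)$.

### 1.2. Previous results

The early proofs of Theorem 1 rely on explicit formulas. Trimèche [14] uses Weyl fractional integrals. De Jeu [11] uses Hankel functions, their asymptotics and a contour shift. Chettaoui and Trimèche [8] use Dunkl's intertwining operator and the classical Paley–Wiener theorem.

The simplest proof I know of is that of Andersen and de Jeu [2]; see [3] for the later development of their method for the Fourier transform. Inspired by Bang [5], they prove for $f\in\mathcal H_R$ that
$$
\sup\{|\lambda|:\lambda\in\operatorname{supp}Df\}\le\liminf_n\|T^nf\|_\infty^{1/n}\le\limsup_n\|T^nf\|_\infty^{1/n}\le R .
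$$
This takes four steps:

1. an integral recursion for $T^nf$;
2. an inductive bound for $T^nf$ in terms of $f^{(n)}$ and a quotient of gamma functions;
3. Cauchy estimates on circles of radius $n/R$, followed by Stirling's formula;
4. a duality argument for the first inequality, using the symmetry of the kernel.

For complex $k$, they need either a second, longer duality argument or analytic continuation in $k$.

In higher dimension, de Jeu [11, Conjecture 4.1] conjectured the analogous theorem for all finite reflection groups, all $\operatorname{Re}k\ge0$, and all nonempty invariant compact convex sets. He proved it for balls, for positive integer multiplicities, and, in the case of Weyl groups, for intersections of convex hulls of orbits. Amri, Anker and Sifi [1] proved it for crystallographic groups, $k\ge0$ and invariant compact convex neighbourhoods of the origin, by a limit from Opdam's trigonometric theory. The non-crystallographic case is Problem 3.14 in Anker's survey [4]. De Jeu's objections to earlier claimed proofs are in [12]. I know of no later solution.

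### 1.3. What is new

**A simpler proof of Theorem 1 (§2).** The four steps above are replaced by two first-order estimates. One is the integral of an exponential, and the other is the maximum principle on a disc. Real and complex $k$ are treated together. The proof uses no powers of $T$ in the hard direction, no asymptotics, and no other Paley–Wiener theorem, real or complex. The $L^2$ theorem of [2] follows in a few lines (§3). The Bang-type $L^p$ identities in [2, §4] are separate results, which are neither used nor reproved here.

**A proof of de Jeu's conjecture (§4).** The same argument gives the full conjecture, once the weight in the norm is defined in higher dimension.

The aim of using only formal properties of the transform comes from [2]. The tools are classical: the resolvent of a translation semigroup, the proof of Schwarz's lemma, and renorming to obtain a contraction, in the manner of Bielecki [6] (see also [7] for resolvents and bounded perturbations). The new ingredient is a weight that is constant on a large disc.

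## 2. Proof of Theorem 1

**The easy direction.** Let $u\in C_R^\infty$. Then $T^nu\in C_R^\infty$ for every $n\ge0$. By (F1), $D(T^nu)$ is entire and $O(e^{R|\operatorname{Im}z|})$. By (F2) and the identity theorem, it equals $(iz)^nDu(z)$. Hence $Du\in\mathcal H_R$. Injectivity is part of (F3).

**Surjectivity.** Fix a real $\lambda$ with $\delta:=|\lambda|-R>0$, and choose $a>2|k|/\delta$. For $m\ge0$ put
$$
\omega(x+iy)=\frac{e^{R\max(|y|,\,a)}}{\max(|x|,a)^m},
\qquad
\|f\|_m=\sup_{z\in\mathbb C}\frac{|f(z)|}{\omega(z)} .
$$
The weight $\omega$ is even, is constant on the disc $|z|\le a$, and satisfies $\omega(z+is)\le e^{R|s|}\omega(z)$ for real $s$.

Let $X$ be the space of entire functions with $\|f\|_m<\infty$ for all $m$. It contains $\mathcal H_R$. By Cauchy's estimates on unit discs, its elements restrict to Schwartz functions on $\mathbb R$. By (F3), it suffices to show that the functional
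$$
Lf:=D^{-1}f(\lambda)=Df(-\lambda)
$$
vanishes on $X$.

*Step 1: solve $g'+i\lambda g=f$.* For $f\in X$ define
$$
Gf(z)=\frac1{i\lambda}\int_0^\infty e^{-t}f(z+it/\lambda)\,dt .
$$
The integrand is bounded by $e^{-t\delta/|\lambda|}\,\|f\|_m\,\omega(z)$. So the integral converges locally uniformly, $Gf$ is entire, and
$$
\|Gf\|_m\le\frac1\delta\,\|f\|_m. \tag{1}
$$
Differentiating under the integral sign gives
$$
(Gf)'(z)+i\lambda\,Gf(z)=-\int_0^\infty\frac{d}{dt}\Big[e^{-t}f(z+it/\lambda)\Big]dt=f(z).
$$

*Step 2: the reflection term is small.* Since $\omega$ is even, we have $|Qf(z)|\le\frac2a\|f\|_m\,\omega(z)$ for $|z|\ge a$. The function $Qf$ is entire and $\omega$ is constant on $|z|\le a$, so the maximum principle gives the same inequality in that disc. Thus
$$
\|Qf\|_m\le\frac2a\,\|f\|_m. \tag{2}
$$

*Step 3: iterate.* By (1) and (2), the operators $G$ and $S:=-kQG$ map $X$ into itself. Step 1 says that
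$$
f=(T+i\lambda)Gf+Sf .
$$
By (F2), $L$ annihilates the first term on the right, so $Lf=LSf$.

Take $m>2\operatorname{Re}k+1$. Then $\int_{\mathbb R}\omega|w|\,dx<\infty$, so (F1) gives $|Lg|\le C\|g\|_m$ for all $g\in X$. Therefore
$$
|Lf|=|LS^nf|\le C\Big(\frac{2|k|}{a\delta}\Big)^n\|f\|_m\longrightarrow0\qquad(n\to\infty).\qquad\blacksquare
$$

## 3. The $L^2$ theorem

For $k\ge0$, the Plancherel theorem [9, 10] states that $D$ extends from $L^1(w\,dx)\cap L^2(w\,dx)$ to a unitary operator on $L^2(w\,dx)$. The following result is [2, Theorem 12]. There it is derived from a Bang-type identity for $L^p$-functions.

**Corollary 2.** *Let $k\ge0$ and $R>0$. Then $D$ maps the functions in $L^2(w\,dx)$ supported in $[-R,R]$ bijectively onto the entire functions $f$ such that $f|_{\mathbb R}\in L^2(w\,dx)$ and $|f(z)|\le C_f\,e^{R|\operatorname{Im}z|}$.*

*Proof.* A function in $L^2(w\,dx)$ supported in $[-R,R]$ lies in $L^1(w\,dx)$. Its transform has the stated properties by (F1) and the Plancherel theorem, which also gives injectivity.

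Conversely, let $f$ have these properties. Choose $\varphi\in\mathcal H_1$ with $\varphi(0)=1$, for instance the transform of a normalized bump function. Put $f_\varepsilon(z)=f(z)\varphi(\varepsilon z)$ for $\varepsilon>0$. Then $f_\varepsilon\in\mathcal H_{R+\varepsilon}$, so $D^{-1}f_\varepsilon$ is supported in $[-R-\varepsilon,R+\varepsilon]$ by Theorem 1. By dominated convergence, $f_\varepsilon\to f$ in $L^2(w\,dx)$ as $\varepsilon\to0$. Hence $D^{-1}f=\lim D^{-1}f_\varepsilon$ is supported in $[-R,R]$. $\blacksquare$

## 4. All finite reflection groups

This section is not needed for Theorem 1. It shows that the three steps of §2 do not depend on the dimension.

### 4.1. Statement

Let $W\subset O(d)$ be a finite reflection group. Let $\Phi_+$ be a positive system of its roots, normalized to have length $1$. Extend the inner product bilinearly to $\mathbb C^d$, and write $\sigma_\alpha z=z-2\langle\alpha,z\rangle\alpha$. Let $\alpha\mapsto k_\alpha$ be a $W$-invariant function on the roots with $\operatorname{Re}k_\alpha\ge0$. For $\xi\in\mathbb R^d$, the Dunkl operator is
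$$
T_\xi=\partial_\xi+\sum_{\alpha\in\Phi_+}k_\alpha\langle\alpha,\xi\rangle\,Q_\alpha,
\qquad
Q_\alpha f(z)=\frac{f(z)-f(\sigma_\alpha z)}{\langle\alpha,z\rangle}.
$$

Let $\psi_\lambda$ be the solution of $T_\xi\psi_\lambda=i\langle\lambda,\xi\rangle\psi_\lambda$ for all $\xi$, with $\psi_\lambda(0)=1$. Put $w(x)=\prod_{\alpha\in\Phi_+}|\langle\alpha,x\rangle|^{2k_\alpha}$. Define $c\ne0$ and $D$ as before, integrating over $\mathbb R^d$. The three standard facts now read as follows ([10, 13]; see [11, §2]).

* **(F1)** The function $\psi_\lambda(z)$ is entire in $(\lambda,z)$, and $|\psi_\lambda(z)|\le\sqrt{|W|}\,\exp\max_{g\in W}\operatorname{Re}\langle ig\lambda,z\rangle$.
* **(F2)** The operator $T_\xi$ preserves $\mathcal S$, and $D(T_\xi f)(\lambda)=i\langle\lambda,\xi\rangle Df(\lambda)$ for $f\in\mathcal S$ and $\lambda\in\mathbb R^d$.
* **(F3)** The transform $D$ is a bijection of $\mathcal S$, and $D^{-1}f(\lambda)=Df(-\lambda)$.

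Let $K\subset\mathbb R^d$ be nonempty, compact, convex and $W$-invariant, with support function $h_K(y)=\max_{v\in K}\langle v,y\rangle$. Let $C_K^\infty$ be the space of smooth functions supported in $K$. Let $\mathcal H_K$ be the space of entire functions on $\mathbb C^d$ such that
$$
\sup_{z\in\mathbb C^d}\,(1+|z|)^m e^{-h_K(\operatorname{Im}z)}\,|f(z)|<\infty\qquad\text{for all }m\ge0 .
$$

**Theorem 3** (Conjecture 4.1 of [11]). *The transform $D$ is a linear bijection from $C_K^\infty$ onto $\mathcal H_K$.*

### 4.2. Flattening the support function

We need a substitute for $R\max(|y|,a)$. For $a>0$ define
$$
h_K^a(y)=\max_{v\in K}\Big(\langle v,y\rangle-a\sum_{\beta\in\Phi_+}|\langle\beta,v\rangle|\Big).
$$
For $K=[-R,R]$ on the line, this is $R\max(|y|,a)-Ra$.

**Lemma 4.** *The function $h_K^a$ has the following properties.*

1. *It is $W$-invariant, and $h_K-h_K^a$ is bounded.*
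2. *$h_K^a(y+\eta)\le h_K^a(y)+h_K(\eta)$ for all $y,\eta\in\mathbb R^d$.*
3. *If $\alpha\in\Phi_+$, $y\perp\alpha$ and $-a\le s\le a$, then $h_K^a(y+s\alpha)=h_K^a(y)$.*

*Proof.* The sum over $\beta$ is bounded on $K$. It is $W$-invariant because $W$ permutes the positive roots up to sign. This gives part 1. Part 2 follows from $\langle v,\eta\rangle\le h_K(\eta)$ for $v\in K$.

For part 3, note that $h_K^a(y+s\alpha)$ is the maximum over $v\in K$ of
$$
\Big[\langle v,y\rangle-a\sum_{\beta\ne\alpha}|\langle\beta,v\rangle|\Big]
+\Big[s\langle\alpha,v\rangle-a|\langle\alpha,v\rangle|\Big].
$$
The first bracket is concave and $\sigma_\alpha$-invariant in $v$. The second is nonpositive and vanishes on $\alpha^\perp$. So neither decreases when $v$ is replaced by $\frac12(v+\sigma_\alpha v)\in K\cap\alpha^\perp$. The maximum is therefore attained on $K\cap\alpha^\perp$, where the expression does not depend on $s$. $\blacksquare$

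### 4.3. Proof of Theorem 3

**The easy direction.** Since $K$ is $W$-invariant, each $T_\xi$ preserves $C_K^\infty$. Also, (F1) gives $|\psi_{-z}(x)|\le\sqrt{|W|}\,e^{h_K(\operatorname{Im}z)}$ for $x\in K$. So for $u\in C_K^\infty$ the function $Du$ is entire, and
$$
(iz_j)^nDu(z)=D(T_{e_j}^nu)(z)=O\big(e^{h_K(\operatorname{Im}z)}\big)
$$
for all $j$ and $n$. Hence $Du\in\mathcal H_K$. Injectivity is part of (F3).

**Surjectivity.** Fix $\lambda\in\mathbb R^d\setminus K$. Since $K$ is compact and convex, there is $\xi\in\mathbb R^d$ with $\mu:=\langle\lambda,\xi\rangle>h_K(\xi)$. Put $\delta=\mu-h_K(\xi)$, and choose $a>0$ so large that
$$
\theta:=\frac{2}{a\delta}\sum_{\alpha\in\Phi_+}|k_\alpha\langle\alpha,\xi\rangle|<1 .
$$

Let $B$ be the closed unit ball of $\mathbb R^d$. We have $h_B^a\ge0$ because $0\in B$, and $|x|-h_B^a(x)$ is bounded by Lemma 4. So $1+h_B^a(x)$ is comparable to $1+|x|$. For $m\ge0$ put
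$$
\omega(x+iy)=\frac{\exp h_K^a(y)}{(1+h_B^a(x))^m},
\qquad
\|f\|_m=\sup_{z\in\mathbb C^d}\frac{|f(z)|}{\omega(z)} .
$$
By Lemma 4, the weight $\omega$ is $W$-invariant and comparable to $(1+|x|)^{-m}e^{h_K(y)}$. It also satisfies $\omega(z+it\xi)\le e^{t\,h_K(\xi)}\omega(z)$ for $t\ge0$.

Let $X$ be the space of entire functions with $\|f\|_m<\infty$ for all $m$. It contains $\mathcal H_K$, and its elements restrict to Schwartz functions by Cauchy's estimates. Again it suffices to show that $Lf:=Df(-\lambda)$ vanishes on $X$.

*Step 1.* For $f\in X$ put
$$
Gf(z)=-i\int_0^\infty e^{-\mu t}f(z+it\xi)\,dt .
$$
The integrand is bounded by $e^{-\delta t}\|f\|_m\,\omega(z)$. So $Gf$ is entire, $\|Gf\|_m\le\|f\|_m/\delta$, and
$$
(\partial_\xi+i\mu)Gf(z)=-\int_0^\infty\frac d{dt}\Big[e^{-\mu t}f(z+it\xi)\Big]dt=f(z).
$$

*Step 2.* Fix $\alpha\in\Phi_+$. Write $z=z_0+\zeta\alpha$, where $\zeta=\langle\alpha,z\rangle$ and $\langle\alpha,z_0\rangle=0$. Since $\omega$ is $\sigma_\alpha$-invariant,
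$$
|Q_\alpha f(z)|\le\frac2a\,\|f\|_m\,\omega(z)\qquad\text{for }|\zeta|\ge a .
$$
Apply part 3 of Lemma 4 to $B$ and $\operatorname{Re}z$, and to $K$ and $\operatorname{Im}z$. It shows that $\omega(z_0+\zeta\alpha)=\omega(z_0)$ for $|\zeta|\le a$. Since $Q_\alpha f$ is entire, the maximum principle in $\zeta$ extends the inequality to that disc. Thus $\|Q_\alpha f\|_m\le\frac2a\|f\|_m$.

*Step 3.* Put $S=-\sum_{\alpha\in\Phi_+}k_\alpha\langle\alpha,\xi\rangle\,Q_\alpha G$. By Steps 1 and 2, $G$ and $S$ preserve $X$, we have $\|Sf\|_m\le\theta\|f\|_m$, and
$$
f=(T_\xi+i\mu)Gf+Sf .
$$
Hence $Lf=LSf$ by (F2). Take $m>d+2\sum_{\alpha\in\Phi_+}\operatorname{Re}k_\alpha$. Then (F1) gives $|Lg|\le C\|g\|_m$ for all $g\in X$. Therefore
$$
|Lf|=|LS^nf|\le C\,\theta^n\|f\|_m\longrightarrow0 .\qquad\blacksquare
$$
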